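\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\Tate}[1]{\langle{#1}\rangle}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Spec}{Spec}
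\DeclareMathOperator{\id}{id}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Weights of tilting sheaves]{Weights of mixed tilting sheaves on Bia\l ynicki-Birula stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yun proved that the weights of indecomposable mixed tilting sheaves on flag and affine flag varieties are given by Kazhdan--Lusztig polynomials. We extend this to every stratified scheme whose strata are contracted by an action of $\Gm$. The scheme may be singular or non-proper, and the strata need not be orbits. We show that Yun's weight condition (W) always holds, and that the weights are given by the Kazhdan--Lusztig--Stanley recursion for the intersections of attracting and repelling cells. We also show that the weight filtration of an indecomposable tilting sheaf is its monodromy filtration. Without the contraction, (W) and the non-cancellation property fail already for a stratification of $\PP^2\times\PP^1$ by affine spaces.
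\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed tilting sheaves}
In this paper we determine the weights of mixed tilting sheaves on schemes stratified by the attracting cells of a $\Gm$-action. Let $X=\bigsqcup_{\alpha\in I}X_\alpha$ be a scheme over $k=\mathbb{F}_q$, stratified by affine spaces $i_\alpha:X_\alpha\hookrightarrow X$ of dimensions $d_\alpha$, and satisfying the usual constructibility condition ($\Diamond$) of Section \ref{ss:ass}. A perverse sheaf is \emph{tilting} if its $*$- and $!$-restrictions to all strata are lisse and perverse. The constant perverse sheaf of weight $0$ on $X_\alpha$ extends to a geometrically indecomposable mixed tilting sheaf $\cT_\alpha$ on $\overline{X_\alpha}$. The polynomial $W_\beta(\cT_\alpha,t)$ records the weights of $i_\beta^*\cT_\alpha$ with their multiplicities.

The main theorem of Z.~Yun's paper \cite[Theorem 5.3.1]{Y} concerns flag and affine flag varieties. It says that
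\begin{equation}\label{eq:yun}
W_v(\cT_w,t)=t^{\ell(w)-\ell(v)}P_{v,w}(t^{-2}),
\end{equation}
where $P_{v,w}$ is the Kazhdan--Lusztig polynomial, and that the following estimate holds:

\smallskip
(W) \emph{If $\beta<\alpha$, the weights of $i_\beta^*\cT_\alpha$ are positive and those of $i_\beta^!\cT_\alpha$ are negative.}
\smallskip

\noindent His proof uses a Radon transform and the positivity of the coefficients of $P_{v,w}$. Neither tool is available on a general stratified scheme.

\subsection{Calculation of weights}
We call $X$ \emph{contracted} if $\Gm$ acts on it, preserving each stratum $X_\alpha$ and contracting it to a point $x_\alpha$. Let $X^\beta_\gamma$ be the scheme of points $x\in X_\gamma$ with $\lim_{\lambda\to\infty}\lambda x=x_\beta$. On a flag variety this is an open Richardson variety. Put
\begin{equation}\label{eq:r}
r_{\beta\gamma}(t)=(-t)^{d_\beta-d_\gamma}\sum_{n,w}(-1)^n\dim H^n_c(X^\beta_\gamma,\Ql)_w\,t^w,
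\end{equation}
where the subscript $w$ denotes the part of Frobenius weight $w$.

\begin{theorem}[see Theorem \ref{th:main}]\label{th:A}
Suppose $X$ is contracted and satisfies \textup{($\Diamond$)}. Then every $\cT_\alpha$ satisfies \textup{(W)}, and is unique up to isomorphism. Its weight polynomials are the unique solution of
\begin{equation}\label{eq:rec}
W_\beta(t^{-1})=\sum_{\beta\leq\gamma\leq\alpha}r_{\beta\gamma}(t)W_\gamma(t)
\end{equation}
with $W_\alpha=1$ and $W_\beta\in t\ZZ[t]$ for $\beta<\alpha$.
\end{theorem}

We do not assume that $X$ is smooth, normal or proper, or that attracting and repelling cells meet transversally. On a Schubert variety, \eqref{eq:rec} is the recursion defining $P_{v,w}$, and we recover \eqref{eq:yun}. In general it is a recursion of the kind introduced by Stanley \cite{St}, and the theorem shows that its solution has non-negative coefficients. New phenomena occur in this generality. For example, there is a quartic threefold on which $H^1$ of an elliptic curve appears in a stalk of $\cT_\alpha$ (Section \ref{ss:quartic}).

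The proof has three steps.
\begin{enumerate}[(1)]
\item (Section \ref{ss:K}) From the repelling cells we build a complex $\cK^\beta$ on $X$ such that $H^*_c(X,\cK^\beta\otimes\cT_\alpha)=0$ for $\alpha\neq\beta$. It plays the role of the IC sheaf of an opposite Schubert variety.
\item (Section \ref{ss:pair}) We construct a pairing $\cK^\beta\otimes\cK^\beta\to\Ql$. By testing it on tilting sheaves, we show that it is non-degenerate on cohomology.
\item (Section \ref{ss:pure}) On each stratum the pairing factors through a pure perverse sheaf. Hence the stalks of $\cK^\beta$ are pure, and this implies (W).
\end{enumerate}

\subsection{Weights and monodromy}
The weight filtration of $\cT_\alpha$ itself can be described without Frobenius. Let $N:\cT_\alpha\to\cT_\alpha(-1)$ be the logarithm of the monodromy along the $\Gm$-orbits.

\begin{theorem}[see Theorem \ref{th:HL}]\label{th:B}
Under the same assumptions, the weight filtration of $\cT_\alpha$ is the monodromy filtration of $N$, centered at $0$.
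\end{theorem}

For the proof we realize $\cT_\alpha$ as a direct summand of the limit of an Artin--Schreier sheaf under the flow of $\Gm$.

\subsection{The role of the contraction}
Condition (W) makes sense for every stratification by affine spaces, and one would hope that it always holds, at least on smooth projective varieties. This is false.

\begin{theorem}[see Section \ref{ss:counter}]\label{th:C}
There is a stratification of $\PP^2\times\PP^1$ by affine spaces, satisfying \textup{($\Diamond$)}, with the following properties.
\begin{enumerate}[(1)]
\item It has the same poset and the same \'etale local structure as the Schubert stratification of $\mathrm{SL}_3/B$.
\item It is preserved by a $\Gm$-action with finitely many fixed points, which contracts every stratum except the open one.
\item Every mixed tilting extension of the constant perverse sheaf on the open stratum violates \textup{(W)}, and even the weak non-cancellation property of \cite[Definition 2.3.1]{Y}.
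\end{enumerate}
\end{theorem}

Thus the hypothesis of Theorem \ref{th:A} cannot be dropped even for one stratum. Moreover, the weights of tilting sheaves, unlike those of IC sheaves, are not determined by the local structure of the stratification.

\subsection{Related work}
The basic theory of tilting sheaves is in \cite{BBM}. Formula \eqref{eq:yun} was categorified and extended to Kac--Moody groups by Bezrukavnikov and Yun \cite{BY}. Versions with other coefficients, or for other Coxeter groups, are in \cite{AMRW,RV,Ri,EE}. All of these use the Hecke category. We keep $\Ql$-coefficients and generalize the space instead. The closest earlier result we know for general spaces is \cite[Theorem 4.2.2, Proposition 4.3.1]{Y}. It requires a group acting with finitely many orbits on $X$ and on a second space, and a Radon transform between the two. Mixed tilting sheaves on affine stratifications are also studied in \cite[Section 10]{AR}. For the relation between Stanley's polynomials and IC sheaves, see \cite{Pr}.

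Our main tool is Braden's hyperbolic localization \cite{Br}. Limits of sheaves under a $\Gm$-action were studied in \cite{ENV}. The idea that such limits give tilting sheaves is due to Nadler \cite{Na}, and Campbell \cite{Ca} obtained the big tilting sheaf on $G/B$ as a limit of Whittaker sheaves. Theorem \ref{th:B} is modelled on the theorems about the Jantzen and Andersen filtrations in \cite{BB,So}. For $G/B$, its consequences for multiplicities also follow from the work of Baine and Hone \cite{BH}.

\subsection{Notations and convention}
Schemes are separated and of finite type over $k$, and sheaves are $\Ql$-sheaves with $\ell\neq\operatorname{char}k$. We use the mixed derived category $D^b_m(X)$ and the theory of weights of \cite[Section 5]{BBD}. Functors are derived and $\DD$ is Verdier duality. We choose $q^{1/2}\in\Ql$ and put $\Tate{n}=[n](n/2)$.

The symbols $R\Gamma$, $R\Gamma_c$ and $\RHom$ denote complexes computed over $\bar k$, regarded as objects of $D(k):=D^b_m(\Spec k)$. Likewise $H^n$, $\Hom$ and $\Ext^n$ are geometric and carry a Frobenius action. An object $S\in D(k)$ is pure of weight $0$ if each $H^n(S)$ has Frobenius weight $n$. For complexes $\cK,\cF$ on $X$ we write
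\[
(\cK,\cF):=R\Gamma_c(X,\cK\otimes\cF).
\]

\section{Contracted stratifications}

\subsection{Assumptions on spaces}\label{ss:ass}
A \emph{stratified scheme} is a scheme $X$ with a finite partition into locally closed subschemes $X_\alpha\cong\Aff^{d_\alpha}$ whose closures are unions of strata. We write $\beta\leq\alpha$ if $X_\beta\subset\overline{X_\alpha}$. Let $\Delta_\alpha$, $\nabla_\alpha$ and $\IC_\alpha$ be the $!$-, $*$- and intermediate extensions of $\Ql\Tate{d_\alpha}$ from $X_\alpha$. They are perverse. By \cite[Lemma 2.1.1]{Y}, the standing assumption of that paper takes the following form.

\smallskip
($\Diamond$) \emph{The cohomology sheaves of all $i_\beta^*\nabla_\alpha$ are geometrically constant.}
\smallskip

Assume ($\Diamond$). Let $D_\Diamond(X)\subset D^b_m(X)$ consist of the complexes whose cohomology sheaves are geometrically constant on each stratum. It is stable under $\DD$. The normalized stalks and costalks of $\cF\in D_\Diamond(X)$ are
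\[
\St_\gamma\cF=R\Gamma(X_\gamma,i_\gamma^*\cF)\Tate{-d_\gamma},\qquad
\Co_\gamma\cF=R\Gamma(X_\gamma,i_\gamma^!\cF)\Tate{-d_\gamma}.
\]
We have $\Co_\gamma\cF=\RHom(\Delta_\gamma,\cF)=(\St_\gamma\DD\cF)^\vee$. The complex $\cF$ is a successive extension of the objects $\St_\gamma\cF\otimes\Delta_\gamma$, and also of the objects $\Co_\gamma\cF\otimes\nabla_\gamma$. Its weight polynomials are
\[
W_\gamma(\cF,t)=\sum_{n,w}(-1)^n\dim H^n(\St_\gamma\cF)_w\,t^w.
\]

\begin{defn}
A stratified scheme $X$ is \emph{contracted} if it is given a $\Gm$-action which preserves the strata, such that each $X_\alpha$ is equivariantly isomorphic to a linear representation with positive weights. We denote the origin of $X_\alpha$ by $x_\alpha$.
\end{defn}

\begin{remark}
A smooth affine variety contracted to a rational point is always such a representation. An equivariant lisse sheaf on it is geometrically constant, by \eqref{eq:contr} below. So for contracted $X$, condition ($\Diamond$) only asks that the cohomology sheaves of $i_\beta^*\nabla_\alpha$ be lisse. This holds, for instance, if the strata are the orbits of an algebraic group. Our results about $\cT_\alpha$ involve only $\overline{X_\alpha}$, so they apply to ind-schemes as well.
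\end{remark}

Until the end of Section \ref{s:mon}, $X$ is contracted and satisfies ($\Diamond$).

\subsection{Tilting sheaves}
An object $\cT\in D_\Diamond(X)$ is tilting exactly when all $\St_\gamma\cT$ and $\Co_\gamma\cT$ lie in degree $0$. It then has a $\Delta$-flag and a $\nabla$-flag. By \cite[Lemma 2.2.3]{Y}, $\Ql\Tate{d_\alpha}$ has a geometrically indecomposable mixed tilting extension to $\overline{X_\alpha}$. Until uniqueness is proved, $\cT_\alpha$ denotes any such extension. Note that $\DD\cT_\alpha$ is another one. The next two facts are standard, cf.\ \cite{BBM}.

\begin{lemma}\label{l:split}
Let $\cF$ be any perverse sheaf with $\Ext^1(\Delta_\gamma,\cF)=\Ext^1(\cF,\nabla_\gamma)=0$ for all $\gamma$. Then the maps
\[
\Hom(\cT_\beta,\cF)\to\Hom(\Delta_\beta,\cF),\qquad \Hom(\cF,\cT_\beta)\to\Hom(\cF,\nabla_\beta)
\]
are surjective. If $u$ and $v$ lift morphisms $\Delta_\beta\to\cF\to\nabla_\beta$ with non-zero composite, then $vu$ is an automorphism of $\cT_\beta$ over $\bar k$.
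\end{lemma}
\begin{proof}
The cokernel of $\Delta_\beta\hookrightarrow\cT_\beta$ has a $\Delta$-flag, and the kernel of $\cT_\beta\twoheadrightarrow\nabla_\beta$ has a $\nabla$-flag. This gives the surjectivity. The endomorphism $vu$ is a non-zero scalar on $X_\beta$. It is therefore not nilpotent, and it is invertible by Fitting's lemma.
\end{proof}

\begin{cor}\label{c:zero}
For $\beta\neq\alpha$, the natural map $\Co_\beta\cT_\alpha\to\St_\beta\cT_\alpha$ is zero.
\end{cor}
\begin{proof}
Otherwise there are morphisms $\Delta_\beta\to\cT_\alpha\to\nabla_\beta$ with non-zero composite, and $\cT_\beta$ is a summand of $\cT_\alpha$ over $\bar k$.
\end{proof}

\subsection{Repelling cells}
Let $\Gm$ act on a scheme $Z$. A complex on $Z$ is \emph{monodromic} if over $\bar k$ it lies in the triangulated category generated by equivariant complexes. Let $z\in Z(k)$ be an isolated fixed point. The points tending to $z$ as $\lambda\to0$, respectively $\lambda\to\infty$, form schemes $Z^+$ and $Z^-$ of finite type, with monomorphisms $g_\pm:Z^\pm\to Z$. We use Braden's theorem without a normality assumption; see \cite{Br}, \cite{DG} and \cite[Theorems A and B]{Rz}.

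\begin{theorem}[Braden]\label{th:braden}
For monodromic $\cF$ there are functorial isomorphisms
\[
R\Gamma(Z^+,g_+^!\cF)\cong R\Gamma_c(Z^-,g_-^*\cF),\qquad
R\Gamma(Z^-,g_-^!\cF)\cong R\Gamma_c(Z^+,g_+^*\cF).
\]
\end{theorem}

If $Z=Z^+$ and $\cF$ is monodromic, the contraction lemma \cite[Lemma 4.1.4]{Y} says that restriction is an isomorphism
\begin{equation}\label{eq:contr}
R\Gamma(Z,\cF)\xrightarrow{\sim}\cF_z.
\end{equation}

The fixed points of $X$ are the $x_\gamma$. Up to nilpotents, the attracting scheme of $x_\gamma$ is $X_\gamma$. Let $g_\gamma:X^\gamma\to X$ be its repelling scheme. The images of the $g_\gamma$ are pairwise disjoint. The scheme $X^\beta_\gamma=X^\beta\times_XX_\gamma$ is empty unless $\beta\leq\gamma$, and $X^\beta_\beta$ has the single point $x_\beta$. Put
\[
\Delta^\gamma:=g_{\gamma,!}\Ql\Tate{-d_\gamma}.
\]
For any complex $\cK$ on $X$, we write $\cK_\gamma:=i_\gamma^*\cK\Tate{d_\gamma}$.

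\begin{lemma}\label{l:opp}
Let $\cF$ be a monodromic complex on $X$.
\begin{enumerate}[(1)]
\item $(\Delta^\gamma,\cF)\cong\RHom(\Delta_\gamma,\cF)$, functorially in $\cF$.
\item $\RHom(\Delta^\gamma,\cF)\cong(\cF,\Delta_\gamma)$, functorially in $\cF$.
\item $\Co_\beta\Delta_\gamma\cong\RHom(\Delta^\gamma,\Delta^\beta)\cong R\Gamma_c(X^\beta_\gamma,\Ql)\Tate{d_\gamma-d_\beta}$.
\item The complex $(\Delta^\beta)_\gamma$ lies in ${}^pD^{\leq0}(X_\gamma)$ and has weights $\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (1) and (2) are the two isomorphisms of Theorem \ref{th:braden}. They identify all three terms of (3) with $(\Delta^\beta,\Delta_\gamma)$.

For (4), put $c=d_\gamma-d_\beta$. Since $\nabla_\gamma$ lies in ordinary degrees $\geq-d_\gamma$, the complex $\St_\beta\nabla_\gamma$ lies in degrees $\geq-c$. Its dual $\Co_\beta\Delta_\gamma$ lies in degrees $\leq c$. By (3), $H^n_c(X^\beta_\gamma,\Ql)=0$ for $n>2c$, so $\dim X^\beta_\gamma\leq c$. Now $(\Delta^\beta)_\gamma$ is the $!$-direct image of $\Ql\Tate{c}$ under the monomorphism $X^\beta_\gamma\to X_\gamma$, and both claims follow.
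\end{proof}

\section{Weights of mixed tilting sheaves}

\subsection{Complexes dual to tilting sheaves}\label{ss:K}
Fix $\beta\in I$. We imitate the construction of an intermediate extension by successive truncation.

\begin{lemma}\label{l:K}
There are a monodromic complex $\cK^\beta\in D^b_m(X)$ and a morphism $\Delta^\beta\to\cK^\beta$ such that:
\begin{enumerate}[(1)]
\item its cone $\cC$ is a successive extension of objects $S^\beta_\gamma\otimes\Delta^\gamma$, one for each $\gamma>\beta$, where $S^\beta_\gamma\in D(k)$ lies in degrees $\leq-1$;
\item $(\cK^\beta,\Delta_\gamma)$ lies in degrees $\geq1$ for all $\gamma\neq\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the elements greater than $\beta$ as $\gamma_1,\dots,\gamma_m$, so that $\gamma_i<\gamma_j$ implies $i<j$. Put $\cK^{(0)}=\Delta^\beta$ and define
\[
V_i=\tau_{\leq0}\RHom(\Delta^{\gamma_i},\cK^{(i-1)}),\qquad
\cK^{(i)}=\operatorname{Cone}\bigl(V_i\otimes\Delta^{\gamma_i}\to\cK^{(i-1)}\bigr).
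\]
Then (1) holds for $\cK^\beta=\cK^{(m)}$ and $S^\beta_{\gamma_i}=V_i[1]$.

By Lemma \ref{l:opp}(3), $\RHom(\Delta^\gamma,\Delta^\delta)$ vanishes unless $\delta\leq\gamma$, and equals $\Ql$ for $\delta=\gamma$. Hence $\RHom(\Delta^\gamma,\cK^\beta)=0$ for $\gamma\not\geq\beta$, and
\[
\RHom(\Delta^{\gamma_i},\cK^\beta)=\RHom(\Delta^{\gamma_i},\cK^{(i)})=\tau_{\geq1}\RHom(\Delta^{\gamma_i},\cK^{(i-1)}).
\]
Now (2) follows from Lemma \ref{l:opp}(2).
\end{proof}

Put $S^\beta_\beta=\Ql$, and $S^\beta_\gamma=0$ for $\gamma\not\geq\beta$. By Lemma \ref{l:opp}(1), $(\Delta^\delta,\nabla_\gamma)$ is $\Ql$ for $\delta=\gamma$ and zero otherwise. Therefore
\begin{equation}\label{eq:S}
(\cK^\beta,\nabla_\gamma)\cong S^\beta_\gamma .
\end{equation}
Also, $\cC$ vanishes on $\overline{X_\beta}$, so
\begin{equation}\label{eq:sky}
\cK^\beta|_{\overline{X_\beta}}\text{ is the skyscraper sheaf }\Ql\Tate{-d_\beta}\text{ at }x_\beta.
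\end{equation}

\begin{prop}\label{p:orth}
We have $(\cK^\beta,\cT_\beta)=\Ql$, and $(\cK^\beta,\cT_\alpha)=0$ for $\alpha\neq\beta$.
\end{prop}
\begin{proof}
The first claim follows from \eqref{eq:sky}. Let $\alpha\neq\beta$, $\cT=\cT_\alpha$ and $\cK=\cK^\beta$. The $\Delta$-flag of $\cT$ shows that $(\cK,\cT)$ lies in degrees $\geq0$. The $\nabla$-flag and \eqref{eq:S} show that it lies in degrees $\leq0$.

Let $i$ be the inclusion of $\overline{X_\beta}$ and $j$ that of its complement. The sheaf $j_*j^*\cT$ has a $\nabla$-flag not involving $\nabla_\beta$, so $(\cK,j_*j^*\cT)$ lies in degrees $\leq-1$. Similarly $(\cK,j_!j^*\cT)$ lies in degrees $\geq1$. Thus we have a surjection and an injection
\[
H^0(\cK,i_*i^!\cT)\twoheadrightarrow H^0(\cK,\cT)\hookrightarrow H^0(\cK,i_*i^*\cT).
\]
By \eqref{eq:sky} the composite is the natural map $\Co_\beta\cT\to\St_\beta\cT$. It is zero by Corollary \ref{c:zero}, so the middle term vanishes.
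\end{proof}

\subsection{The pairing}\label{ss:pair}
We continue to write $\cK=\cK^\beta$. Let $\mathbf{1}$ be the constant sheaf $\Ql$ on $X$.

\begin{lemma}\label{l:b}
There is a morphism $b:\cK\otimes\cK\to\mathbf{1}$ in $D^b_m(X)$ whose restriction to $X_\beta$ is geometrically non-zero.
\end{lemma}
\begin{proof}
The $g_\gamma$ are monomorphisms with disjoint images. Hence $\Delta^\gamma\otimes\Delta^\delta=0$ for $\gamma\neq\delta$, and $\Delta^\gamma\otimes\Delta^\gamma=\Delta^\gamma\Tate{-d_\gamma}$. By Lemma \ref{l:opp}(2),
\begin{equation}\label{eq:thom}
\RHom(\Delta^\gamma\otimes\Delta^\gamma,\mathbf{1})\cong R\Gamma_c(X_\gamma,\Ql)\Tate{2d_\gamma}=\Ql .
\end{equation}
Let $b_0:\Delta^\beta\otimes\Delta^\beta\to\mathbf{1}$ be a generator. It is defined over $k$, since Frobenius acts trivially on \eqref{eq:thom}.

The morphism $\mathbf{1}\to i_{\beta,*}\Ql$ becomes an isomorphism under $(-,\Delta_\beta)$. By Lemma \ref{l:opp}(2), it also does under $\RHom(\Delta^\beta,-)$. So $i_\beta^*b_0\neq0$.

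The cone of $\Delta^\beta\otimes\Delta^\beta\to\cK\otimes\cK$ is $\cC\otimes\cC$. This is a successive extension of the objects $S^\beta_\gamma\otimes S^\beta_\gamma\otimes\Delta^\gamma\otimes\Delta^\gamma$ with $\gamma>\beta$. By \eqref{eq:thom}, $\RHom(\cC\otimes\cC,\mathbf{1})$ lies in degrees $\geq2$. Hence every morphism $\cC\otimes\cC\to\mathbf{1}[1]$ over $k$ is zero, and $b_0$ extends to the required $b$.
\end{proof}

For any $\cF$, the pairing $b$ gives a morphism $\theta_\cF:\cK\otimes\cF\to\sHom(\cK,\cF)$. Taking cohomology and forgetting supports, we obtain a morphism of triangulated functors
\[
\Theta_\cF:(\cK,\cF)\to\RHom(\cK,\cF)=(\cK,\DD\cF)^\vee.
\]
Since $X_\gamma$ is smooth, $b$ restricts to a morphism $b_\gamma:\cK_\gamma\to\DD\cK_\gamma$, and $\sHom(\cK,\nabla_\gamma)=i_{\gamma,*}\DD\cK_\gamma$. By adjunction, $\Theta_{\nabla_\gamma}$ is the composite
\begin{equation}\label{eq:factor}
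(\cK,\nabla_\gamma)\to R\Gamma(X_\gamma,\cK_\gamma)\xrightarrow{b_\gamma}R\Gamma(X_\gamma,\DD\cK_\gamma).
\end{equation}

\begin{prop}\label{p:perfect}
$\Theta_\cF$ is an isomorphism for every $\cF\in D_\Diamond(X)$.
\end{prop}
\begin{proof}
We may work over $\bar k$. By induction on the order of $I$, the triangulated category generated by $\nabla_\beta$ and the $\cT_\alpha$ with $\alpha\neq\beta$ contains every $\nabla_\gamma$. So it suffices to treat these generators. For $\cF=\cT_\alpha$, both sides vanish by Proposition \ref{p:orth}. For $\cF=\nabla_\beta$, the source and the target of $\theta_\cF$ are both the skyscraper sheaf $\Ql$ at $x_\beta$, by \eqref{eq:sky}. The morphism between them is $b_\beta$, which is non-zero by Lemma \ref{l:b}.
\end{proof}

\subsection{Purity}\label{ss:pure}

\begin{prop}\label{p:pure}
Each $S^\beta_\gamma$ is pure of weight $0$.
\end{prop}
\begin{proof}
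By Lemmas \ref{l:opp}(4) and \ref{l:K}(1), we have $\cC_\gamma\in{}^pD^{\leq-1}$. Hence $\cK_\gamma\in{}^pD^{\leq0}$, and ${}^pH^0\cK_\gamma$ is a quotient of ${}^pH^0((\Delta^\beta)_\gamma)$. So ${}^pH^0\cK_\gamma$ has weights $\leq0$, by \cite[5.3.1, 5.4.1]{BBD}.

Since $\DD\cK_\gamma\in{}^pD^{\geq0}$, the morphism $b_\gamma$ factors as
\[
\cK_\gamma\to{}^pH^0\cK_\gamma\twoheadrightarrow\cI\hookrightarrow\DD({}^pH^0\cK_\gamma)\to\DD\cK_\gamma
\]
for a perverse sheaf $\cI$. This sheaf is a quotient of one with weights $\leq0$ and a subobject of one with weights $\geq0$. Thus $\cI$ is pure of weight $0$.

Combining \eqref{eq:S} and \eqref{eq:factor} with restriction to $x_\gamma$, we get morphisms
\[
S^\beta_\gamma\to R\Gamma(X_\gamma,\cI)\to\cI_{x_\gamma}\to(\DD\cK_\gamma)_{x_\gamma}.
\]
Their composite is an isomorphism, by Proposition \ref{p:perfect} and by \eqref{eq:contr} for $\DD\cK_\gamma$. The second term has weights $\geq0$ and the third has weights $\leq0$ \cite[5.1.14]{BBD}. As $S^\beta_\gamma$ is a direct summand of both, it is pure.
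\end{proof}

\subsection{Calculation of weights I--the recursion}

\begin{theorem}\label{th:main}
Let $X$ be a contracted stratified scheme satisfying \textup{($\Diamond$)}, and let $\alpha\in I$.
\begin{enumerate}[(1)]
\item For $\beta<\alpha$, the weights of $\St_\beta\cT_\alpha$ lie in $[1,d_\alpha-d_\beta]$ and those of $\Co_\beta\cT_\alpha$ lie in $[d_\beta-d_\alpha,-1]$. In particular, $\cT_\alpha$ satisfies \textup{(W)}.
\item The mixed sheaf $\cT_\alpha$ is unique up to isomorphism, and $\DD\cT_\alpha\cong\cT_\alpha$.
\item For $\beta<\alpha$, we have in the Grothendieck ring of $D(k)$
\begin{equation}\label{eq:frob}
[\St_\beta\cT_\alpha]^\vee-[\St_\beta\cT_\alpha]=\sum_{\beta<\gamma\leq\alpha}\bigl[R\Gamma_c(X^\beta_\gamma,\Ql)\Tate{d_\gamma-d_\beta}\bigr]\,[\St_\gamma\cT_\alpha].
\end{equation}
The class $[\St_\beta\cT_\alpha]$ is minus the part of positive Frobenius weight of the right side. In particular, the $W_\beta(\cT_\alpha,t)$ are the unique solution of \eqref{eq:rec} with $W_\alpha=1$ and $W_\beta\in t\ZZ[t]$ for $\beta<\alpha$.
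\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{l:opp}(1) and Proposition \ref{p:orth},
\[
\Co_\beta\cT_\alpha\cong(\Delta^\beta,\cT_\alpha)\cong(\cC,\cT_\alpha)[-1].
\]
The complex $(\cC,\cT_\alpha)$ is a successive extension of the $S^\beta_\gamma\otimes\Co_\gamma\cT_\alpha$ with $\beta<\gamma\leq\alpha$, and all costalks of $\cT_\alpha$ lie in degree $0$. So every Frobenius eigenvalue on $\Co_\beta\cT_\alpha$ occurs in $H^{-1}(S^\beta_\gamma)\otimes\Co_\gamma\cT_\alpha$ for one of these $\gamma$. By Proposition \ref{p:pure}, $H^{-1}(S^\beta_\gamma)$ has weight $-1$. Since $\Co_\alpha\cT_\alpha=\Ql$ and $d_\gamma>d_\beta$, the claim on costalks follows by descending induction on $\beta$. Applying it to $\DD\cT_\alpha$ gives the claim on stalks.

(2) Condition (W) implies the non-cancellation property, which gives uniqueness and self-duality by \cite[Proposition 2.3.4]{Y}.

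(3) The $\Delta$-flag gives $[\Co_\beta\cT_\alpha]=\sum_\gamma[\Co_\beta\Delta_\gamma][\St_\gamma\cT_\alpha]$. By (2) and Lemma \ref{l:opp}(3), this is \eqref{eq:frob}. By (1), the two terms on its left side have negative and positive weights respectively. Taking weight polynomials gives \eqref{eq:rec}, and the same separation of positive and negative powers of $t$ shows that the solution is unique.
\end{proof}

Thus the zeta functions of the schemes $X^\beta_\gamma$ determine all Frobenius eigenvalues on the stalks of $\cT_\alpha$.

\subsection{Calculation of weights II--the inverse matrix}
The following corollary replaces \cite[Proposition 4.3.1]{Y} when there is no Radon transform.

\begin{cor}
The inverse of the matrix $(W_\beta(\cT_\gamma,-t))_{\beta,\gamma}$ has entries $\sum_n\dim H^{-n}(S^\beta_\gamma)\,t^n$. In particular, they have non-negative coefficients.
\end{cor}
\begin{proof}
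Proposition \ref{p:orth} and \eqref{eq:S} give $\sum_\gamma[S^\beta_\gamma][\Co_\gamma\cT_\alpha]=\delta_{\beta\alpha}$. The weight polynomial of $\Co_\gamma\cT_\alpha$ is $W_\gamma(\cT_\alpha,t^{-1})$. By purity, that of $S^\beta_\gamma$ is $\sum_n\dim H^{-n}(S^\beta_\gamma)(-t)^{-n}$. Now replace $t$ by $-t^{-1}$.
\end{proof}

\section{Weights and monodromy}\label{s:mon}

In this section we fix $\alpha$ and replace $X$ by $\overline{X_\alpha}$, so that $X_\alpha$ is open. We identify $X_\alpha$ with a linear representation $V$ of dimension $d$. We may enlarge $k$, since this does not change weight filtrations.

\subsection{Artin--Schreier sheaves}
Fix a non-trivial additive character of $k$. Let $\cL$ be the corresponding Artin--Schreier sheaf of the pairing on $V\times V^*$, and let $\cL_\xi$ be its restriction to $V\times\{\xi\}$. Put $\cG_\xi=i_{\alpha,!}\cL_\xi\Tate{d}$. Recall that for a vector bundle over any base, the $!$- and $*$-versions of the Fourier transform agree and are $t$-exact \cite[1.3.1.1, 1.3.2.3]{La}.

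\begin{lemma}\label{l:AS}
For all $\xi$ in a dense open subset of $V^*$:
\begin{enumerate}[(1)]
\item $\cG_\xi$ is a pure perverse sheaf of weight $0$, and $\DD\cG_\xi\cong\cG_{-\xi}$;
\item $(\Delta^\gamma,\cG_\xi)$ lies in degrees $\leq0$ for every $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The graph of $i_\alpha$ is closed in the trivial vector bundle $X\times V$ over $X$. Comparing the two Fourier transforms of its constant sheaf, we see that
\[
(i_\alpha\times\id)_!\cL\to(i_\alpha\times\id)_*\cL
\]
is an isomorphism on $X\times V^*$. By generic base change \cite[Th\'eor\`eme 1.9]{De}, $i_{\alpha,!}\cL_\xi\to i_{\alpha,*}\cL_\xi$ is an isomorphism for general $\xi$. Then $\cG_\xi$ is the intermediate extension of $\cL_\xi\Tate{d}$, and (1) follows.

(2) We have $(\Delta^\gamma,\cG_\xi)=R\Gamma_c(V,(\Delta^\gamma)_\alpha\otimes\cL_\xi)$. After a shift by $[d]$, this is the stalk at $\xi$ of the Fourier transform of $(\Delta^\gamma)_\alpha$. That transform lies in ${}^pD^{\leq0}(V^*)$ by Lemma \ref{l:opp}(4), so its general stalk lies in degrees $\leq-d$.
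\end{proof}

We fix $\xi\in V^*(k)$ such that the lemma holds for both $\xi$ and $-\xi$.

\subsection{The limit under the flow}
Call a perverse sheaf \emph{unipotently monodromic} if over $\bar k$ it is a successive extension of equivariant perverse sheaves. Such a sheaf $\cF$ carries a nilpotent operator $N:\cF\to\cF(-1)$, the logarithm of the monodromy along orbits. This operator commutes with all morphisms over $\bar k$; see \cite[Section 5]{Ve} and \cite[Section 5.2]{AB}. The sheaf $\cT_\alpha$ is unipotently monodromic because it has a $\Delta$-flag.

Let $a:X\times\Gm\to X$ be the action, and consider the inclusions
\[
X\times\Gm\xrightarrow{\ j\ }X\times\Aff^1\xleftarrow{\ i\ }X\times\{0\}.
\]
Let $\Gm$ act on $X\times\Aff^1$ by $\mu(x,\lambda)=(\mu x,\mu^{-1}\lambda)$. The map $a$ is invariant, so $\cM=a^*\cG_\xi$ is equivariant. Let $\Psi=\Psi_\xi$ be the unipotent nearby cycles of $\cM$ at $\lambda=0$. This is a mixed perverse sheaf on $X$ with a nilpotent operator $N_\Psi$, and there is a distinguished triangle
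\begin{equation}\label{eq:tri}
i^*j_*\cM\to\Psi\xrightarrow{N_\Psi}\Psi(-1)\to .
\end{equation}
The perverse sheaf $\cM[1]$ is pure of weight $1$. Gabber's theorem \cite[Theorem 5.1.2]{BB} therefore gives
\begin{equation}\label{eq:gabber}
N_\Psi^n:\Gr^W_n\Psi\xrightarrow{\sim}(\Gr^W_{-n}\Psi)(-n)\qquad(n\geq0).
\end{equation}

\begin{lemma}\label{l:psi}
\begin{enumerate}[(1)]
\item $\Psi$ is unipotently monodromic, and $N=\pm N_\Psi$.
\item $\Psi|_{X_\alpha}\cong\Ql\Tate{d}$.
\item $\Ext^n(\Delta_\gamma,\Psi)=\Ext^n(\Psi,\nabla_\gamma)=0$ for all $\gamma$ and all $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is a standard argument, cf.\ \cite[Section 5.2]{AB}. Over $\bar k$, Beilinson's construction \cite{Be} realizes $i_*\Psi$ as a perverse subsheaf of $j_!(\cM\otimes\cJ)[1]$. Here $\cJ$ is pulled back from a local system on $\Gm$ whose monodromy is a large unipotent Jordan block. Up to sign, $N_\Psi$ is induced by the logarithm of this monodromy. Since $\cM$ is equivariant, $j_!(\cM\otimes\cJ)[1]$ is unipotently monodromic, and its operator $N$ is induced by the same logarithm up to sign. Both properties pass to perverse subsheaves.

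(2) The action on $V$ extends to a map $V\times\Aff^1\to V$ which sends $V\times\{0\}$ to the origin. So $\cM|_{V\times\Gm}$ extends to a shifted lisse sheaf on $V\times\Aff^1$, whose restriction to $V\times\{0\}$ is $\Ql\Tate{d}$.

(3) The point $(x_\gamma,0)$ is an isolated fixed point of $X\times\Aff^1$. Its attracting scheme is $X_\gamma\times\{0\}$ and its repelling scheme is $X^\gamma\times\Aff^1$. Since $i^!j_*\cM=0$, Theorem \ref{th:braden} gives $R\Gamma_c(X^\gamma\times\Aff^1,j_*\cM)=0$. Hence
\begin{align*}
(\Delta^\gamma,i^*j_*\cM)&\cong R\Gamma_c(X^\gamma\times\Gm,\cM)\Tate{-d_\gamma}[1]\\
&\cong(\Delta^\gamma,\cG_\xi)\otimes R\Gamma_c(\Gm,\Ql)[1].
\end{align*}
The second step uses the automorphism $(x,\lambda)\mapsto(\lambda x,\lambda)$ of $X^\gamma\times\Gm$. By Lemma \ref{l:AS}(2), this complex lies in degrees $\leq1$.

By \eqref{eq:tri}, the nilpotent operator $N_\Psi$ is then surjective on $H^n(\Delta^\gamma,\Psi)$ for $n\geq1$, so these groups vanish. By (1) and Lemma \ref{l:opp}(1), they are the groups $\Ext^n(\Delta_\gamma,\Psi)$. Finally, nearby cycles commute with duality, so $\DD\Psi_\xi\cong\Psi_{-\xi}$ over $\bar k$. The vanishing of $\Ext^n(\Psi,\nabla_\gamma)$ thus follows from the same argument for $-\xi$.
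\end{proof}

\subsection{The weight filtration}

\begin{theorem}\label{th:HL}
Over $\bar k$, the sheaf $\cT_\alpha$ is a direct summand of $\Psi$, compatibly with the weight filtrations. For every $n\geq0$, the operator $N^n$ induces an isomorphism
\[
\Gr^W_n\cT_\alpha\xrightarrow{\sim}(\Gr^W_{-n}\cT_\alpha)(-n).
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{l:psi} and \ref{l:split}, restriction to $X_\alpha$ gives Frobenius-equivariant surjections $\Hom(\cT_\alpha,\Psi)\to\Ql$ and $\Hom(\Psi,\cT_\alpha)\to\Ql$. Choose preimages $u$ and $v$ of $1$ in the parts of weight $0$. Then $vu$ is an automorphism by Lemma \ref{l:split}.

Let $H$ be the weight $0$ part of $\Hom(\cT_\alpha,\Psi)$. The evaluation $H\otimes\cT_\alpha\to\Psi$ is a morphism of mixed perverse sheaves, so it preserves weight filtrations. Therefore $u$ preserves them, and in the same way so does $v$. Since perverse sheaves have finite length, $vu$ is an automorphism of each step of the filtration. This proves the first claim.

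The morphisms $u$ and $v$ commute with $N$. The second claim now follows from \eqref{eq:gabber} and Lemma \ref{l:psi}(1).
\end{proof}

In particular, if $m_n$ is the geometric multiplicity of $\IC_\beta$ in $\Gr^W_n\cT_\alpha$, then $m_{-n}=m_n\geq m_{n+2}$ for all $n\geq0$.

\section{Flag varieties and other examples}

\subsection{Flag varieties}
Let $X$ be a Schubert variety in a finite, affine or Kac--Moody flag variety. It is contracted by a cocharacter which is positive on all simple roots; in the affine case this involves loop rotation. Put $c=\ell(w)-\ell(v)$. The points of $X^v_w$ over finite fields are counted by the $R$-polynomial of \cite{KL}, which satisfies $R_{v,w}(q^{-1})=(-q)^{-c}R_{v,w}(q)$. Hence
\[
r_{vw}(t)=(-t)^{-c}R_{v,w}(t^2)=t^cR_{v,w}(t^{-2}).
\]
Substitute $q=t^{-2}$ in the identity $q^cP_{v,w}(q^{-1})=\sum_uR_{v,u}(q)P_{u,w}(q)$. It then says that the polynomials $t^cP_{v,w}(t^{-2})$ solve \eqref{eq:rec}. They lie in $t\ZZ[t]$ for $v<w$. So Theorem \ref{th:main} gives \eqref{eq:yun}, and the positivity of Kazhdan--Lusztig polynomials is now a consequence of the proof.

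Formula \eqref{eq:yun} can be read as a relation between tilting sheaves and IC sheaves. We can say exactly when it holds in this form.

\begin{cor}
Let $X$ be contracted and satisfy \textup{($\Diamond$)}. Then $W_\beta(\cT_\alpha,t)=W_\beta(\IC_\alpha,-t^{-1})$ for all $\beta,\alpha$ if and only if $r_{\beta\gamma}(-t^{-1})=r_{\beta\gamma}(t)$ for all $\beta,\gamma$.
\end{cor}
\begin{proof}
Let $A(t)=(W_\beta(\cT_\alpha,t))$ and $B(t)=(W_\beta(\IC_\alpha,-t^{-1}))$. For $\beta<\alpha$, the complex $\St_\beta\IC_\alpha$ has weights $\leq0$ and lies in degrees $\leq-1$. So both matrices are unitriangular, with off-diagonal entries in $t\ZZ[t]$. Self-duality gives $A(t^{-1})=r(t)A(t)$ and $B(t^{-1})=r(-t^{-1})B(t)$. If $A=B$, it follows that $r(t)=r(-t^{-1})$. The converse follows from the uniqueness in Theorem \ref{th:main}(3).
\end{proof}

\subsection{A quartic threefold}\label{ss:quartic}
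Let $q$ be odd, and let $g(x,y)$ be a product of four pairwise non-proportional linear forms over $k$. Let $E$ be the elliptic curve $z^2=g(x,y)$ in $\PP(1,1,2)$. Consider
\[
X=\{g(x,y)=z^2(s^2+wz)\}\subset\PP^4,
\]
where $\Gm$ acts on $z,x,y,s,w$ with weights $0,1,1,2,4$. The open set $X_\alpha=\{z\neq0\}$ is $\Aff^3$. Its complement consists of four planes through the line $L=\{x=y=z=0\}$. Removing $L$ from these planes gives strata $X_{\gamma_1},\dots,X_{\gamma_4}$. The remaining strata are $X_\beta=L\cap\{s\neq0\}$ and a point. This stratification is contracted.

We check ($\Diamond$). Along each $X_{\gamma_i}$, the variety $X$ is smooth and the boundary is a smooth divisor. Along $X_\beta$ we set $s=1$ and replace $z$ by $z\sqrt{1+wz}$. This shows that the stratification is \'etale locally a product of $X_\beta$ with the surface $z^2=g(x,y)$. At the point stratum there is nothing to check.

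The schemes $X^\beta_{\gamma_i}$ and $X^{\gamma_i}_\alpha$ are copies of $\Gm$. The scheme $X^\beta_\alpha=\{z^2=g(x,y),\ z\neq0\}$ is a $\Gm$-torsor over the complement of four points in $E$. In the Grothendieck ring of $D(k)$ put $t=[\Ql(-1/2)]$ and $h=[H^1(E,\Ql)(1/2)]$. Then \eqref{eq:frob} gives $[\St_{\gamma_i}\cT_\alpha]=t$. For $\beta$, its right side is
\[
4t(t^{-1}-t)+(t^{-1}-t)(3t^{-1}+h-t)=3t^{-2}+ht^{-1}-ht-3t^2.
\]
So $\St_\beta\cT_\alpha$ has semisimplification $H^1(E,\Ql)\oplus\Ql(-1)^3$, and $W_\beta(\cT_\alpha,t)=2t+3t^2$. In contrast with \eqref{eq:yun}, weights of both parities occur in one stalk.

\subsection{A stratification which is not contracted}\label{ss:counter}
We now prove Theorem \ref{th:C}. Let $X=\PP^2\times\PP^1$, with coordinates $([x:y:z],[u:v])$. The smooth divisors
\[
D_1=\{z=0\},\qquad D_2=\{yu=zv\}
\]
meet in the two lines $C_1=\{y=z=0\}$ and $C_2=\{z=u=0\}$, which meet in a point $p$. We stratify $X$ by $p$ and the following affine spaces. The last column gives the weights of the coordinates under the action $([\lambda^2x:\lambda y:z],[u:\lambda v])$.
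\[
\begin{array}{l|l|l}
\text{stratum}&\text{coordinates}&\text{weights}\\\hline
X_\alpha=X-(D_1\cup D_2)& x/z,\ y/z,\ zu/(zv-yu)&2,\ 1,\ -1\\
D_1-D_2& x/y,\ v/u&1,\ 1\\
D_2-D_1& x/z,\ y/z&2,\ 1\\
X_\beta=C_1-\{p\}& v/u&1\\
C_2-\{p\}& x/y&1
\end{array}
\]

The closures of all strata are smooth. Their constant sheaves are thus self-dual up to shift and twist, and they generate the same category as the $\Delta_\gamma$. So ($\Diamond$) holds. The poset of strata is the Bruhat order of $S_3$. Away from $p$, the divisor $D_1\cup D_2$ has normal crossings. In the chart $x=v=1$ around $p$, its components are $z=0$ and $z=yu$. These are the equations of the Schubert divisors in the opposite big cell of $\mathrm{SL}_3/B$. This proves parts (1) and (2) of the theorem.

Weak non-cancellation means that the stalk and the costalk along each boundary stratum have no Frobenius eigenvalue in common. Part (3) therefore follows from the next proposition.

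\begin{prop}
Let $\cT$ be any mixed tilting extension of $\Ql\Tate{3}$ from $X_\alpha$. Then $1$ is a Frobenius eigenvalue on both $\St_\beta\cT$ and $\Co_\beta\cT$.
\end{prop}
\begin{proof}
On the open set $\{u\neq0\}$, put $u=1$ and $y'=y-zv$. This identifies it with $P\times\Aff^1$, where $P=\PP^2$ has coordinates $[x:y':z]$. The induced stratification is pulled back from the following stratification of $P$: the point $o=\{y'=z=0\}$, the two lines $\{y'=0\}$ and $\{z=0\}$ with $o$ removed, and $U=\{y'z\neq0\}\cong\Gm\times\Aff^1$.

Let $\cF=\cT|_{P\times\{0\}}\Tate{-1}$, so that $\cF_o=\St_\beta\cT$. By smooth base change, the $\nabla$-flag of $\cT$ makes $\cF$ a successive extension of $*$-extensions of perverse sheaves on the strata of $P$. These strata are affine, so $H^1(P,\cF)=0$ by Artin's vanishing theorem. Since $P$ is proper, we get a surjection
\[
\St_\beta\cT\twoheadrightarrow H^1_c(P-\{o\},\cF).
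\]
On each of the two affine lines, $\cF$ is geometrically constant in degree $-1$, so its $H^0_c$ vanishes there. Hence $H^1_c(P-\{o\},\cF)$ contains
\[
H^1_c(U,\cF)=H^3_c(\Gm\times\Aff^1,\Ql)(1)=\Ql.
\]
This proves the claim for the stalk. Applying it to $\DD\cT$ proves the claim for the costalk.
\end{proof}

\end{document}
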